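# ROOT-$n$ INFERENCE FOR COVARIATE ADJUSTED REGRESSION WITH DISTORTIONS OF ARBITRARY HÖLDER SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

In covariate adjusted regression, the response and predictors of a linear model are recorded only after multiplication by unknown functions of an observed covariate $U$. Existing limit theorems require these functions to be smooth. We show that, for bounded predictors with a density, any Hölder exponent $s>0$ suffices for root-$n$ asymptotically normal estimation of the coefficients, whatever the dimension $d$ and the distribution of $U$. Under finite information conditions, our estimator attains the exact local asymptotic minimax bound for every $s>0$. For $s>d/4$ this is the semiparametric efficiency bound, and the limit theorem needs only second moments of the predictors. For $s\le d/4$, boundedness of the predictors cannot be dropped. A consistent variance estimate yields confidence intervals.

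## 1. Introduction

Consider the linear model

$$Y=\gamma_0+\sum_{r=1}^p\gamma_rX_r+e. \tag{1}$$

Suppose that the data are $n$ independent copies of $(U,\tilde X,\tilde Y)$, where

$$\tilde Y=\psi(U)Y,\qquad \tilde X_r=\phi_r(U)X_r,\qquad r=1,\dots,p. \tag{2}$$

The covariate $U\in[0,1]^d$, the predictor vector $X$ and the error $e$ are independent and have unknown distributions. The distorting functions are unknown as well, and are normalized by

$$E\psi(U)=E\phi_r(U)=1. \tag{3}$$

Şentürk and Müller [13] introduced this model as a flexible alternative to dividing medical measurements by body mass index.

In [14] they proved that a binning estimator of $\gamma=(\gamma_0,\dots,\gamma_p)^T$ is asymptotically normal. Their theorem assumes twice continuously differentiable distortions and a scalar $U$ with a Lipschitz density bounded away from zero. It also needs bounded predictors with nonzero means and more than four error moments. Cui, Guo, Lin and Zhu [4] estimated the distortions by kernel smoothing and applied least squares to the calibrated data. Delaigle, Hall and Zhou [5] avoided the nonzero mean condition by smoothing absolute values, in a nonparametric version of (1). Zhang and Zhou [18] developed absolute mean and variance calibration for the linear model. These results concern smooth distortions, and we know of no lower bound for the asymptotic variance in (1)–(3).

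For related problems, such as estimating a residual variance, the root-$n$ rate is lost when the smoothness $s$ falls below $d/4$ [1, 10, 15]. We show that no such barrier exists here when the predictors are bounded and satisfy no polynomial relation. The reason is that unresolved distortion disturbs the independence of $X$ and $e$ in a way that cannot imitate a change of slope, to any finite order (Lemma A.3). We also find the smallest attainable variance for every $s>0$. Like [4], but unlike [14], we take $\psi$ to be positive.

Several tools come from elsewhere. Higher order orthogonality rests on the scores of Bhattacharyya [2] and is developed in [3, 7, 8]. We use a growing set of moment conditions as in Newey [9], and the generalized jackknife [12]. Identification of measurement error models from independence alone is studied in [11].

Section 2 defines the limiting covariance. Section 3 gives the estimator, its asymptotic distribution and its optimality. Section 4 treats variance estimation, and Section 5 contains comparisons and examples. The technical conditions and main proofs are in Section 6, and auxiliary results are in the Appendix.

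## 2. Covariate adjustment via orthogonal moment conditions

Write $Z=(Z_0,\dots,Z_p)^T=(Y,X^T)^T$ and $\phi=(\phi_0,\dots,\phi_p)^T$ with $\phi_0=\psi$, so that $\tilde Z=\phi(U)Z$. Products, ratios, real powers and absolute values of vectors are coordinatewise, and $\iota_r$ is the unit vector for coordinate $r$. Put $\beta=(\gamma_1,\dots,\gamma_p)^T$ and $\varepsilon=\gamma_0+e$. Let $Ph=Eh(Z)$, and let $\mathbb P_n$ denote the average over $(U_i,Z_i)$, $i\le n$. For a multi-index $\alpha$ and $z=(y,x)$ define

$$D^\alpha h(z)=\partial_t^\alpha h(tz)\big|_{t=(1,\dots,1)}.$$

For smooth $h$ this is $z^\alpha\partial^\alpha h$. The $D^\alpha$ form a basis for the polynomials in the commuting operators $D_r=z_r\partial_r$.

Smoothing cannot resolve $\phi$ below the scale $n^{-1/d}$. A relative error $t$ of order $n^{-s/d}$ therefore remains, and it shifts $Ph$ by terms proportional to $E(t^\alpha)PD^\alpha h$. These terms are $o(n^{-1/2})$ when $|\alpha|$ exceeds

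$$k=\max\{1,\lfloor d/(2s)\rfloor\}. \tag{4}$$

We look for moment conditions that are insensitive to the orders $2,\dots,k$.

Let $\mathcal H$ be the linear span of the functions

$$h(z)=a(x)\{b(y-\beta^Tx)-Eb(\varepsilon)\},\qquad Ea(X)=0,$$

where $a$ and $b$ are Schwartz functions. Define

$$\mathcal Ch=\big(P(x\,\partial_yh),\ (PD^\alpha h)_{2\le|\alpha|\le k}\big),\qquad \mathcal H_r=\{h\in\mathcal H:\mathcal Ch=(\iota_r,0)\}. \tag{5}$$

When $\mathcal H_1,\dots,\mathcal H_p$ are nonempty, let $\ell_r$ be the element of least norm in the $L^2(P)$ closure $\overline{\mathcal H}_r$. Put $\ell_0=e-\sum_{r\ge1}E(X_r)\ell_r$.

The normalization (3) contributes a second term. Let $\mathcal K$ be the space of Schwartz functions $g$ with $PD^\alpha g=0$ for $0\le|\alpha|\le k$. For $0\le r\le p$, let $g_r$ be the projection of $|z_r|/P|z_r|$ on $\overline{\mathcal K}$, and put $q_r=|z_r|/P|z_r|-g_r$. Define the matrix $\Gamma$ by $(\Gamma v)_0=\gamma_0v_0$ and $(\Gamma v)_r=\gamma_r(v_0-v_r)$ for $r\ge1$. Our influence function and its covariance are

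$$I(U,Z)=\ell(Z)+\Gamma[\{\phi(U)-1\}q(Z)],$$

$$V_k=P(\ell\ell^T)+\Gamma\{\operatorname{cov}\phi(U)\circ P(qq^T)\}\Gamma^T, \tag{6}$$

where $\circ$ is the Hadamard product. The constraints are nested in $k$, so Pythagoras' theorem and the Schur product theorem give $V_1\le V_2\le\cdots$.

## 3. Estimation and asymptotic distributions

Fix $\eta>0$ such that

$$\eta\le\frac1{2(k+1)^2},\qquad \Big(3+\frac{2s}d\Big)\eta\le\frac sd-\frac1{2k+2}, \tag{7}$$

which is possible by (4). Put

$$L=\lceil n^\eta\rceil,\qquad K=\lceil3/\eta\rceil,\qquad J=\lceil\log n\rceil,\qquad \delta=n^{-1/(2k+2)}L^{-1}.$$

*Step 1: binning and calibration.* Divide $[0,1]^d$ into $m\asymp n/L^2$ equal cubes, called bins. Within each bin, take the observations in index order and form as many disjoint clusters of size $(K+1)L$ as possible. Cut each cluster into $K+1$ blocks of size $L$.

Consider an observation $i$ in a cluster. On each of the $K$ other blocks of that cluster, find the weights $W_j$ of least sum of squares such that $\sum_jW_jR(U_j)=R(U_i)$ for all polynomials $R$ of degree less than $s$. *Retain* $i$ if these weights exist and satisfy $\sum_jW_j^2\le L^{-3/4}$ on all $K$ blocks. When $s\le1$, the weights are simply $1/L$.

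For retained $i$, let $A_{il}=\sum_jW_j|\tilde Z_j|^{1/K}$ be computed from the $l$th other block. Clip $\bar A_{il}=(A_{i1}+\dots+A_{il})/l$ coordinatewise to $[1/J,J]$, and let $v_{il}$ be the $K$th power of the result. With $N$ the number of retained observations, define

$$\langle f_{il}\rangle=\frac1N\sum_{i\text{ retained}}\sum_{l=1}^Kw_lf_{il},\qquad w_l=\frac{(-1)^{K-l}l^K}{l!\,(K-l)!}.$$

Put $\hat\kappa=n^{-1}\sum_{i=1}^n|\tilde Z_i|\big/\langle|\tilde Z_i|/v_{il}\rangle$, $\hat\phi_{il}=v_{il}/\hat\kappa$ and $\hat Z_{il}=\tilde Z_i/\hat\phi_{il}$. The calibrated data are summarized by the signed measures

$$Qh=\langle h(\hat Z_{il})\rangle,\qquad Q_rh=\langle\hat\phi_{ilr}h(\hat Z_{il})\rangle .$$

*Step 2: initial slopes.* Let $a_0(x)=\exp(-\|x\|^2)$. Let $(a_j,b_j)$, $j\ge1$, list the pairs of Hermite functions on $\mathbb R^p$ and $\mathbb R$ by increasing total degree. Write $b^{\beta^*}(z)=b(y-\beta^{*T}x)$. For a linear functional $F$, put

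$$\Psi_j(F,\beta^*)=F(a_jb_j^{\beta^*})-F(a_j)F(a_0b_j^{\beta^*})/F(a_0).$$

Let $(\bar\gamma_0,\bar\beta)$ solve $Q\{a_0(x)(1,x^T)^T(y-\bar\gamma_0-\bar\beta^Tx)\}=0$. Choose $(\check\beta,\check\pi)$ to minimize

$$\sum_{j\le J}2^{-j}|\Psi_j(Q(1+\pi),\beta^*)| \tag{8}$$

over $\|\beta^*-\bar\beta\|\le\delta$ and over operators $\pi=\sum_{2\le|\alpha|\le k}\pi_\alpha D^\alpha$ with $|\pi_\alpha|\le\delta^{|\alpha|}$. Here $Q(1+\pi)$ is the functional $h\mapsto Q(h+\pi h)$.

*Step 3: one-step update.* Put

$$\hat h_j=(a_j-a_0Qa_j/Qa_0)\{b_j^{\check\beta}-Q(a_0b_j^{\check\beta})/Qa_0\},$$

and define $\hat{\mathcal C}$ as in (5) with $Q$ in place of $P$. For $r\ge1$, let $\hat\ell_r=\sum_{j\le J}\hat c_{rj}\hat h_j$ minimize

$$Qh^2+J\|\hat{\mathcal C}h-(\iota_r,0)\|^2+\|c\|^2/J \tag{9}$$

over $h=\sum_{j\le J}c_j\hat h_j$. Set

$$\tilde\gamma_r=\check\beta_r+\sum_{j\le J}\hat c_{rj}\Psi_j(Q(1+\check\pi),\check\beta),\qquad \tilde\gamma_0=Q\Big(y-\sum_{r\ge1}\tilde\gamma_rx_r\Big).$$

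*Step 4: scale correction.* For $0\le r\le p$, let $\hat g_r$ minimize $Q(g^2-2g|z_r|/Q|z_r|)+\|c\|^2/J$ over $g=\sum_{j\le J}c_ja_j(x)b_j(y)$, subject to $QD^\alpha g=0$ for $0\le|\alpha|\le k$. With $\tilde\Gamma$ formed from $\tilde\gamma$, the estimator is

$$\hat\gamma=\tilde\gamma-\tilde\Gamma(Q_0\hat g_0,\dots,Q_p\hat g_p)^T.$$

All steps are well defined with probability tending to one. Otherwise put $\hat\gamma=0$.

**THEOREM 1.** *Let $s>0$ and $d\ge1$. Under conditions (C1)–(C4) of Section 6, the sets $\mathcal H_r$ are nonempty and*

$$\sqrt n(\hat\gamma-\gamma)=n^{-1/2}\sum_{i=1}^nI(U_i,Z_i)+o_p(1)\xrightarrow{\mathcal D}\mathbb N(0,V_k).$$

To state optimality, let $\mathcal N_n(M)$ consist of the models obtained from the true one as follows.

- Multiply the laws of $U$, $X$ and $\varepsilon$ by densities $1+f/\sqrt n$, $1+a/\sqrt n$ and $1+b/\sqrt n$, where $|f|,|a|,|b|,|b'|\le M$.
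- Move $\beta$ by at most $M/\sqrt n$.
- Replace $\phi$ by $\phi^*$, where $\|\phi^*-\phi\|_{C^s}\le M$, $\|\phi^*-\phi\|_\infty\le1/\log n$ and $\|E\phi^*(U)-1\|\le M/\sqrt n$.
- Restore (3) by moving the factor $E\phi^*(U)$ from $\phi^*$ into $Z$. This leaves the data unchanged.

Denote the resulting coefficient vector by $\gamma^*$. For an estimator $T$ and $c\in\mathbb R^{p+1}$, put

$$\mathcal R_{n,M}(T,c)=\sup_{\mathcal N_n(M)}E\min\{n(c^TT-c^T\gamma^*)^2,M\}.$$

**THEOREM 2.** *Under (C1)–(C4) and the finite information condition (C5) of Appendix A.1, for every $s>0$ and every $c$,*

$$\lim_{M\to\infty}\liminf_{n\to\infty}\inf_T\mathcal R_{n,M}(T,c)=\lim_{M\to\infty}\limsup_{n\to\infty}\mathcal R_{n,M}(\hat\gamma,c)=c^TV_kc.$$

*If (C4) is dropped and some $\mathcal H_r$ is empty, the left-hand side is infinite for $c=\iota_r$.*

**REMARK.** The estimator uses the value of $s$. Its tuning constants are chosen for the proofs, and we make no claim about finite sample performance. We do not know whether continuity of $\phi$ alone permits the root-$n$ rate.

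## 4. Estimating the asymptotic variance

Put $\hat q_r=|z_r|/Q|z_r|-\hat g_r$ and

$$\hat\ell_0=y-\hat\gamma_0-\sum_{r\ge1}\{\hat\gamma_rx_r+(Qx_r)\hat\ell_r\}.$$

For retained $i$, let $\hat I_i=\hat\ell(\hat Z_{i1})+\tilde\Gamma\{(\hat\phi_{i1}-1)\hat q(\hat Z_{i1})\}$.

**THEOREM 3.** *Under (C1)–(C4),*

$$\hat V=N^{-1}\sum_{i\text{ retained}}\hat I_i\hat I_i^T\xrightarrow{p}V_k.$$

## 5. Applications and examples

If $(V_k)_{rr}>0$, Theorems 1 and 3 show that $\hat\gamma_r\pm z_{\alpha/2}(\hat V_{rr}/n)^{1/2}$ has asymptotic coverage $1-\alpha$. Here $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.

### 5.1. The case $s>d/4$

Here $k=1$ and (C4) is void. Let $\Sigma=\operatorname{cov}(X)$. Under (C5), let $\mathcal I_e$ be the Fisher information of $e$ for location, and let $\mathcal J$ be the information matrix of the scale family $tZ$ at $t=\mathbf 1$. The projections in Section 2 are then explicit:

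$$\{P(\ell_r\ell_{r'})\}_{r,r'\ge1}=\Sigma^{-1}/\mathcal I_e,\qquad P(qq^T)=\mathbf 1\mathbf 1^T+\mathcal J^{-1}.$$

For $k=1$ the lower bound uses only parametric submodels, so $V_1$ is the semiparametric efficiency bound.

The comparison with [14] does not need (C5). Let $\ell_r^{LS}=\{\Sigma^{-1}(X-EX)\}_re$. The expansions in Section 6 of [14] give the binning estimator of a slope the influence function

$$\psi(U)\ell_r^{LS}+\gamma_r\{\psi(U)-\phi_r(U)\}X_r/EX_r.$$

Its difference from $I_r$ is

$$(\ell_r^{LS}-\ell_r)+(\psi-1)\{\ell_r^{LS}+\gamma_r(X_r/EX_r-q_0)\}-(\phi_r-1)\gamma_r\{X_r/EX_r-q_r\}.$$

Smooth truncation, identity (11) and the correction argument of Section 6 show that $\ell_r^{LS}\in\overline{\mathcal H}_r$ and that both expressions in braces lie in $\overline{\mathcal K}$. The difference is therefore orthogonal to $I_r$, so our variance is never larger. When $\gamma_r=0$ and (C5) holds, the ratio of the variances is $\sigma^2\mathcal I_eE\psi^2(U)$, which can be arbitrarily large.

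### 5.2. The case $s\le d/4$

*The threshold $d/4$ is sharp for attaining $V_1$.* Assume (C1)–(C5) with $k\ge2$, normal errors and $\gamma_r\ne0$. The least norm element for $k=1$ is $\ell_r^{LS}$, and

$$PD^{2\iota_r}\ell_r^{LS}=-2\gamma_r(\Sigma^{-1})_{rr}EX_r^2\ne0.$$

Under (C5) the constraints are continuous in $L^2(P)$. Hence $(V_k)_{rr}>(V_1)_{rr}$.

*Boundedness cannot be dropped.* Let $p=2$ and $\beta=(1,0)^T$, with $U$ uniform and $e$ normal. Let $X_1$ be lognormal and $X_2=X_1G$, where $G$ is an independent standard exponential variable. All conditions except boundedness hold. Since $E(D_2a\mid X_1)=E\{(G-1)a\mid X_1\}$, we have

$$PD_1D_2h=P(x_1\partial_yh)-P(x_2\partial_yh),\qquad h\in\mathcal H.$$

Thus $\mathcal H_1$ and $\mathcal H_2$ are empty for $k\ge2$. By Theorem 2, the normalized minimax risk for either slope is finite exactly when $s>d/4$.

*Nonsingularity of $\Sigma$ cannot replace the polynomial condition.* Let $p=4$ and $\beta=(1,-1,1,-1)^T$. With probability $1/2$, let $X=(G,G,1-G,1-G)^T$ with $G$ uniform on $[0,1]$. Otherwise let $X$ be uniform on $\{\frac32\iota_1,\frac32\iota_2,3\iota_3,3\iota_4\}$. Then $X$ is bounded and $\Sigma$ is nonsingular. Integration by parts in $G$ gives

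$$P(D_1D_4-D_2D_3)h=(2,2,1,1)P(x\,\partial_yh),\qquad h\in\mathcal H,$$

so every $\mathcal H_r$ is empty for $k\ge2$.

## 6. Proofs of the main results

We use the following conditions.

**(C1)** $U$, $X$ and $e$ are independent. The distribution of $U$ on $[0,1]^d$ is arbitrary.

**(C2)** $E\|X\|^2<\infty$, $\operatorname{cov}(X)$ is nonsingular, $Ee=0$ and $0<\sigma^2=Ee^2<\infty$.

**(C3)** The functions $\phi_0,\dots,\phi_p$ are positive, satisfy (3) and belong to $C^s([0,1]^d)$. That is, their derivatives of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$.

**(C4)** If $s\le d/4$, then $X$ is bounded and no nonzero polynomial vanishes on its support.

Every bounded $X$ with a Lebesgue density satisfies (C4).

Write $O_*(u_n)$ for a quantity that is $O_p(n^cu_n)$ for every $c>0$, and put $\rho_n=n^{-1/2}L^{-1/8}$. From (7),

$$\delta^{k+1}\le n^{-1/2}L^{-2},\qquad n^{-1/2}L=O(\delta^k),\qquad L^{1/8}m^{-s/d}=O(\delta/L). \tag{10}$$

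Independence of $X$ and $\varepsilon$ gives, for $h\in\mathcal H$ and $r\ge1$,

$$PD_0h=\beta^TP(x\,\partial_yh),\qquad PD_rh=-\gamma_rP(x_r\partial_yh). \tag{11}$$

Three further facts will be used repeatedly.

*Operators near the identity.* Say that $\sum_{|\alpha|\le k}c_\alpha D^\alpha$ is near the identity if $c_0=1+O_*(L^{-1/4})$ and $c_\alpha=o_p(\delta^{|\alpha|})$ for $\alpha\neq0$. The product $D^\alpha D^{\alpha'}$ is a combination of the $D^\nu$ with $\max(\alpha,\alpha')\le\nu\le\alpha+\alpha'$. Hence products of operators near the identity are again near the identity, up to terms with coefficients $O_p(\delta^{k+1})$. The same holds for inverses, defined by a finite Neumann series.

*Correction.* Suppose that finitely many linear constraints on a space of functions hold in the limit along a sequence in that space. A fixed right inverse of the constraint map makes them hold exactly, after a change that is $o(1)$ in $L^2(P)$.

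*Hermite functions.* Their span is dense in Schwartz space, and each Schwartz seminorm grows polynomially with the degree.

Finally, call $D^\alpha$, $2\le|\alpha|\le k$, *inert* if it involves only predictors with zero slope, or if $\beta=0$ and it involves only $y$. Otherwise call it *active*. Inert operators satisfy $PD^\alpha h=0$ on $\mathcal H$.

**PROOF OF THEOREM 1.** By Lemma A.3, the components of $\mathcal C$ other than the inert ones are linearly independent on $\mathcal H$. Hence every $\mathcal H_r$ is nonempty.

For later use, we allow $\phi$ to depend on $n$, provided it is bounded in $C^s$, bounded away from zero, and has mean $1+O(n^{-1/2})$. Put

$$\xi_r=\frac{\mathbb P_n\{(\phi_r-1)|z_r|\}}{P|z_r|},\qquad G_nh=(\mathbb P_n-P)h+\sum_{r=0}^p\xi_rPD_rh.$$

For the functions used below, Lemma A.1(a) gives

$$Qh=P(1+\omega)h+G_nh+O_*(\rho_n), \tag{12}$$

where $\omega=\sum_{2\le|\alpha|\le k}\omega_\alpha D^\alpha$ and $\omega_\alpha=o_p(\delta^{|\alpha|})$. In particular, $\bar\beta-\beta=o_p(\delta)$.

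*The initial slopes.* Let $(\beta^*,\pi)$ be feasible in (8), and put $\Delta=\beta^*-\beta$. Up to coefficients $O_p(\delta^{k+1})$, write

$$(1+\omega)(1+\pi)=(1+\pi_X)(1+\pi_Y)+\pi^\circ .$$

Here $\pi_X$ and $\pi_Y$ collect the inert terms in $x$ and in $y$, and $\pi^\circ$ is a combination of active terms. The functional $P^\circ=P(1+\pi_X)(1+\pi_Y)$ factorizes on products $ab^\beta$. Therefore $\Psi_j(P^\circ,\beta)=0$.

Let $g^{\beta^*}$ be any of the four functions appearing in $\Psi_j$. Expand it in $\Delta$ to order $k$ and apply (12) to the coefficients. Uniformly over feasible points and $j\le J$,

$$Q(1+\pi)g^{\beta^*}=P^\circ g^\beta+P\pi^\circ g^\beta-\Delta^TP(x\,\partial_yg^\beta)+G_ng^\beta+O_*(\delta\|\Delta\|+\rho_n).$$

The derivative of $\Psi_j(\cdot,\beta)$ at $P$ is evaluation at

$$h_j=(a_j-a_0Pa_j/Pa_0)(b_j^\beta-Pb_j^\beta),$$

and the derivative at $P^\circ$ differs from it by $O_*(\delta)$. Put $u=\|\Delta\|+\|\pi^\circ\|$, using the Euclidean norm of the coefficients. Then

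$$\Psi_j(Q(1+\pi),\beta^*)=P\pi^\circ h_j-\Delta^TP(x\,\partial_yh_j)+G_nh_j+O_*(\delta u+\rho_n). \tag{13}$$

The span of the $h_j$ approximates every $h\in\mathcal H$, in $L^2(P)$ and in the value of $\mathcal C$ simultaneously. By Lemma A.3 and finite dimensionality, there are $J_0$ and $C$ such that

$$u\le C\sum_{j\le J_0}2^{-j}|P\pi^\circ h_j-\Delta^TP(x\,\partial_yh_j)|. \tag{14}$$

Also $\sum_j2^{-j}|G_nh_j|=O_p(n^{-1/2})$. The choice $\beta^*=\beta$, $1+\pi=(1+\omega)^{-1}$ is feasible with probability tending to one, and makes (8) of order $O_p(n^{-1/2})$. By (13) and (14), $u=O_p(n^{-1/2})$ at the minimizer.

*The update.* Let $h_{nr}=\sum_jc_{rj}h_j$ minimize the population version of (9). That quadratic has Hessian at least $2/J$ and coefficients $O_*(1)$. The empirical coefficients differ from these by $O_*(\delta)$, by (12) and the bounded total variation of $Q$. Thus $\|c_r\|=O_*(1)$ and $\|\hat c_r-c_r\|=O_*(\delta)$.

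By correction, $\ell_r$ is a limit of finite combinations of the $h_j$ that lie in $\mathcal H_r$. Comparison with these combinations gives

$$\mathcal Ch_{nr}\to(\iota_r,0),\qquad \limsup Ph_{nr}^2\le P\ell_r^2.$$

Another correction and the parallelogram law show that $h_{nr}\to\ell_r$ in $L^2(P)$. Now (13), the bound on $u$ and (11) give

$$\tilde\gamma_r-\gamma_r=G_nh_{nr}+o_p(n^{-1/2})=\mathbb P_n\ell_r+\gamma_r(\xi_0-\xi_r)+o_p(n^{-1/2}).$$

Since $\omega$ annihilates linear functions, (12) yields $Qz_r=\mathbb P_nz_r+\xi_rPz_r+o_p(n^{-1/2})$. Substituting in $\tilde\gamma_0$, we obtain for the whole vector

$$\tilde\gamma-\gamma=\mathbb P_n\ell+\Gamma\xi+o_p(n^{-1/2}).$$

*The scale correction.* Constraints in Step 4 for which $Z^\alpha=0$ almost surely are void under both $P$ and $Q$. By Lemma A.2, the remaining population constraint matrix has full row rank for large $J$. Its smallest singular value is nondecreasing in $J$. Hence the projections on the population and empirical null spaces differ by $O_*(\delta)$.

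As above, the coefficients of $\hat g_r$ are then within $O_*(\delta)$ of those of the population minimizer $g_{nr}\in\mathcal K$. By density and correction, $g_{nr}\to g_r$ in $L^2(P)$. Lemma A.1(b) and the constraints $QD^\alpha\hat g_r=0$ give

$$Q_r\hat g_r=\mathbb P_n\{(\phi_r-1)g_r\}+o_p(n^{-1/2}).$$

Consequently

$$\hat\gamma-\gamma=\mathbb P_n[\ell+\Gamma\{(\phi-1)q\}]+o_p(n^{-1/2}). \tag{15}$$

For fixed $\phi$, the summand is centered and has covariance (6). The central limit theorem completes the proof. □

**PROOF OF THEOREM 2.** Let $S_\alpha$ and $S_e$ be the scores defined in Appendix A.1, with $S_0=1$. Consider directions

$$S=a(X)+b(\varepsilon)+\Delta^TXS_e+\sum_{|\alpha|\le k}f_\alpha(U)S_\alpha. \tag{16}$$

Here $a$ and $b$ are $C_c^\infty$ functions plus constants, $f_\alpha\in C^s$, and $a,b,f_0$ are centered. Put

$$v_r=E\{\phi_r(f_0+f_{\iota_r})\},\qquad \dot\gamma=(E(be),\Delta^T)^T+\Gamma v.$$

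*The influence function is the canonical gradient.* For $r\ge1$, $\ell_r$ is orthogonal to functions of $X$ alone and of $\varepsilon$ alone, and $P(\ell_rxS_e)=\iota_r$. By (5) and (11), $P(\ell S_{\iota_r})=\Gamma\iota_r$ for $0\le r\le p$, and $P(\ell S_\alpha)=0$ for $|\alpha|\ge2$. Moreover, $P(q_rS_\alpha)$ equals one for $\alpha\in\{0,\iota_r\}$ and zero otherwise. These relations, with $E(eS_e)=1$, give

$$E(IS)=\dot\gamma. \tag{17}$$

The space $\overline{\mathcal K}$ is the orthogonal complement of the $S_\alpha$, so each $q_r$ lies in their span. The space $\overline{\mathcal H}$ is the orthogonal complement of the additive functions of $X$ and $\varepsilon$. Hence each $\ell_r$ is a combination of the $X_jS_e$ and the $S_\alpha$, plus an additive function. It follows that $c^TI$ is a limit of directions (16), and so

$$\sup_S\ (c^T\dot\gamma)^2/ES^2=c^TV_kc. \tag{18}$$

If $\mathcal H_r$ is empty, some combination $\Delta^TXS_e+\sum_{|\alpha|\ge2}f_\alpha S_\alpha$ with constant $f_\alpha$ and $\Delta_r=1$ is orthogonal to $\mathcal H$. It is therefore additive. There are then directions with $\dot\gamma_r=1$ and arbitrarily small $ES^2$, so the supremum in (18) is infinite for $c=\iota_r$.

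*A least favorable family.* Fix a direction $S$, a number $H>0$ and $\zeta\in(0,1/4)$. For $|\tau|\le H/\sqrt n$, tilt the laws of $U,X,\varepsilon$ by $1+\tau f_0$, $1+\tau a$, $1+\tau b$, and use the slopes $\beta+\tau\Delta$.

If $k\ge2$, divide $[0,1]^d$ into about $n/\zeta$ equal cubes $B$ with centers $u_B$. On each cube, let $\chi$ be a rescaled copy of a fixed smooth $[0,1]$-valued function that vanishes near the boundary and equals one outside a fraction $\zeta$ of the volume. Let $\varrho$ be a smooth symmetric density supported inside $(-1,1)^{p+1}$. Let $\varrho_0$ mix $\varrho$ and the uniform density on this cube, with weights $1-\zeta$ and $\zeta$. Put $\lambda=\Lambda n^{-1/(2k)}$, and draw independent vectors $T_B$ with densities

$$\varrho_{B\tau}=\varrho_0+\tau\sum_{2\le|\alpha|\le k}f_\alpha(u_B)(-\lambda)^{-|\alpha|}\partial^\alpha\varrho .$$

For a large constant $\Lambda$ and large $n$, $|\varrho_{B\tau}/\varrho_0-1|\le\zeta$. Also $ET_B=0$. Use the distortions

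$$\phi_r^*(u)=\phi_r(u)\{1+\tau f_{\iota_r}(u)\}\{1+\lambda\chi(u)T_{Br}\},\qquad u\in B,$$

omitting the last factor if $k=1$.

For $k\ge2$, (4) gives $\lambda n^{s/d}=O(1)$. Thus in all cases $\phi^*$ is bounded in $C^s$. Given the $T_B$, its mean is $1+\tau v+o_p(n^{-1/2})$, because the random part is centered with variance $O(\lambda^2/n)$. For large $M$, the model therefore belongs to $\mathcal N_n(M)$ with probability tending to one, and

$$\gamma^*=\gamma+\tau\dot\gamma+o_p(n^{-1/2}) \tag{19}$$

uniformly in $\tau$.

*Its information.* Let $E_\tau$ include the expectation over the $T_B$. For a smooth compactly supported function $F$ of the data, differentiation and integration by parts give $\partial_\tau E_\tau F=E_\tau(FS_{n\tau})$. With superscript $\tau$ denoting scores under the perturbed law,

$$\begin{aligned}
S_{n\tau}={}&\sum_{i=1}^n\Big[\frac{f_0}{1+\tau f_0}+\frac a{1+\tau a}+\frac b{1+\tau b}+\Delta^TXS_e^\tau+\sum_r\frac{f_{\iota_r}S^\tau_{\iota_r}}{1+\tau f_{\iota_r}}\Big]_i\\
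&+\sum_B\frac{\varrho(T_B)}{\varrho_{B\tau}(T_B)}\sum_{2\le|\alpha|\le k}f_\alpha(u_B)\,\alpha!\sum_{(\alpha_i)}\ \prod_{i:U_i\in B}\frac{\chi(U_i)^{|\alpha_i|}S^\tau_{\alpha_i}(Z_i)}{\alpha_i!\,\{1+\lambda\chi(U_i)T_B\}^{\alpha_i}} .
\end{aligned}$$

The innermost sum runs over the decompositions $\alpha=\sum_{i:U_i\in B}\alpha_i$.

All terms are centered, and terms involving different sets of observations are orthogonal. Since $U$ has a bounded density when $k\ge2$, the expected number of sets of two to $k$ observations sharing a cube is $O(\zeta n)$. Each such set contributes a bounded second moment, by independence.

The ratio $\varrho/\varrho_{B\tau}$ has mean one and lies in $[0,(1-\zeta)^{-2}]$, so its variance is $O(\zeta)$. Also $\chi(U_i)=1$ with probability $1-O(\zeta)$. Hence the terms involving only observation $i$ add up to $S(U_i,Z_i)$, with $L^2$ error $O(\zeta^{1/2})+o(1)$. Uniformly in $\tau$,

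$$n^{-1}E_\tau S_{n\tau}^2\le ES^2+O(\zeta^{1/2})+o(1),$$

where the implied constant does not depend on $H$.

*The lower bound.* We use the van Trees argument [6]. Give $\vartheta=\sqrt n\tau$ the density $\varpi(\vartheta)=H^{-1}\cos^2\{\pi\vartheta/(2H)\}$ on $[-H,H]$, and put $g=c^T\dot\gamma$. Integration by parts gives

$$E\{(F-\vartheta g)(n^{-1/2}S_{n\tau}+\varpi'/\varpi)\}=g.$$

By the Cauchy–Schwarz inequality,

$$E(F-\vartheta g)^2\ge\frac{g^2}{ES^2+O(\zeta^{1/2})+10H^{-2}+o(1)} .$$

This extends to bounded measurable $F$ by $L^2$ approximation. Apply it to $\sqrt n\,c^T(T-\gamma)$, clipped to $[-H|g|,H|g|]$. By (19), the left-hand side is at most $\mathcal R_{n,M}(T,c)+o(1)$ for large $M$. Let $n\to\infty$, then $M\to\infty$, then $H\to\infty$ and $\zeta\to0$. Taking the supremum over $S$ proves both lower bounds.

*Attainment.* Take any sequence of models in $\mathcal N_n(M)$. First use its distortions $\phi^*$ with the unperturbed law of $(U,Z)$. Since $Pq=\mathbf 1$ and $\phi^*\to\phi$ uniformly, (15) gives

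$$\hat\gamma-\gamma=\mathbb P_nI+\Gamma(E\phi^*-1)+o_p(n^{-1/2}).$$

By (C5), $\varepsilon$ has an absolutely continuous density with finite location information. The remaining perturbation of $(U,Z)$ is therefore locally asymptotically normal along subsequences, with scores $S_n=f+a+b+\Delta^TXS_e$ ([17], Chapter 7). By Le Cam's third lemma, it shifts the limit of $\sqrt n\,\mathbb P_nI$ by $\lim E(IS_n)$.

Identity (17) holds for these scores too. Thus the shift equals the limit of $\sqrt n\{\gamma^*-\gamma-\Gamma(E\phi^*-1)\}$, with $E$ taken under the unperturbed law. Hence $\sqrt n(\hat\gamma-\gamma^*)\to\mathbb N(0,V_k)$ in distribution along every such sequence. The loss is bounded and continuous, and the result follows on letting $M\to\infty$. □

**PROOF OF THEOREM 3.** Define $I_n$ like $I$, with $h_{nr}$ and $g_{nr}$ in place of $\ell_r$ and $g_r$. Then $I_n\to I$ in $L^2$. Let $t_{i1}$ be as in the proof of Lemma A.1. The coefficient bounds in the proof of Theorem 1 give, uniformly over retained $i$,

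$$\|\hat I_i-I_n(U_i,Z_i)\|\le O_*(1)(\delta+\|t_{i1}\|)(1+\|Z_i\|).$$

Retention and $t_{i1}$ are independent of $Z_i$. By (20) below, the average square of the right-hand side is $o_p(1)$. Since $N/n\to1$ in probability and $I\in L^2$, the law of large numbers and the Cauchy–Schwarz inequality finish the proof. □

## APPENDIX: AUXILIARY RESULTS AND PROOFS

### A.1. An additional technical condition

The following condition is not needed for Theorems 1 and 3.

**(C5)** There is a constant $C$ such that, for all $a,b\in C_c^\infty$,

$$|E\{X^\nu D^\alpha a(X)\}|^2\le CEa^2(X),\qquad|\nu|+|\alpha|\le k,$$

$$|E\{\varepsilon^ib^{(j)}(\varepsilon)\}|^2\le CEb^2(\varepsilon),\qquad 0\le i\le j\le k.$$

If $k\ge2$, then $U$ has a bounded density.

For $k=1$, this asks for finite scale information for $X$ and finite location and scale information for $e$. For general $k$, the inequalities hold, for example, for normal errors and independent beta predictors with shape parameters above $2k$.

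The Riesz theorem gives $S_e\in L^2$ with $Eb'(\varepsilon)=E(bS_e)$. In the coordinates $(x,\varepsilon)$,

$$D^\alpha=(\varepsilon+\beta^Tx)^{\alpha_0}\Big(\prod_{r\ge1}x_r^{\alpha_r}\Big)\partial_\varepsilon^{\alpha_0}\prod_{r\ge1}(\partial_r-\gamma_r\partial_\varepsilon)^{\alpha_r}.$$

For $|\alpha|\le k$, this is a sum of tensor products of the operators in (C5), with coefficients polynomial in $\beta$. Hence $PD^\alpha h=P(hS_\alpha)$ for some $S_\alpha\in L^2(P)$.

By smooth truncation, this identity extends to $\mathcal H$, to Schwartz functions, and to $1$, $z_r$ and $|z_r|$. In particular, $S_\alpha$ is centered for $\alpha\ne0$. Likewise $ES_e=0$ and $E(eS_e)=1$. Leibniz' rule in each factor shows that the scores also exist under the smooth tilts and slope changes used in the lower bound. As functions of $(X,\varepsilon)$, they converge in $L^2$ to $S_\alpha$ and $S_e$ as $\tau\to0$.

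### A.2. Auxiliary results on calibration

Call a nonrandom family of functions *admissible* if it has $n^{o(1)}$ members and, for every $\alpha$, its members satisfy $|D^\alpha h(z)|\le n^{o(1)}(1+\|z\|)$ uniformly.

**LEMMA A.1.** *Assume (C1)–(C3), allowing $\phi$ to vary as in the proof of Theorem 1. Uniformly over an admissible family:*

*(a) expansion (12) holds, with $\omega$ not depending on $h$;*

*(b) there are operators $\lambda_r$ near the identity, not depending on $h$, such that*

$$Q_rh=Q\lambda_rh+\mathbb P_n\{(\phi_r-1)(h-Ph)\}+O_*(\rho_n).$$

**PROOF.** *Retention.* At most $m(K+1)L=O(n/L)$ observations lie outside clusters. Given the bin labels, observations are independent, and identically distributed within each bin.

Let $(h_{ij})$ be the hat matrix for polynomial regression on $U_i$ and the $L$ points of another block. Its trace is bounded, so $Eh_{ii}=O(1/L)$ by exchangeability. If $h_{ii}<1$, the weights $h_{ij}/(1-h_{ii})$ reproduce polynomials at $U_i$ and have sum of squares $h_{ii}/(1-h_{ii})$. By Markov's inequality, $i$ is discarded with probability $O(L^{-1/4})$. Thus $N/n=1+O_p(L^{-1/4})$.

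*Local errors.* Put $\kappa=(E|Z|^{1/K})^K$ and

$$\mu(u)=E(|\tilde Z|^{1/K}\mid U=u)=\{\kappa\phi(u)\}^{1/K}.$$

This function is in $C^s$ and is bounded away from zero. Define $t_{il}$ by $1+t_{il}=\kappa\phi(U_i)/v_{il}$.

Condition on the bin labels, on $U_i$ and on the retention of $i$. Retention imposes the same condition separately on each block, so $A_{i1},\dots,A_{iK}$ remain independent and identically distributed. Since $\sum|W_j|\le L^{1/8}$, polynomial reproduction and (10) show that their mean is

$$\bar\mu=\mu(U_i)+O(\delta/L).$$

The variable $|Z|^{1/K}$ has $2K$ moments. By the Marcinkiewicz–Zygmund inequality, $A_{il}-\mu(U_i)$ has $L^{2K}$ norm $O(L^{-3/8})$. Now $t_{il}$ is a function of $\bar A_{il}$ that is smooth near $\mu(U_i)$, vanishes at that point, and is globally bounded by a power of $\log n$. Therefore

$$(E\|t_{il}\|^{2K})^{1/(2K)}=O_*(L^{-3/8}). \tag{20}$$

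*Extrapolation.* Let $(f_{il},f)$ denote either $(1,1)$ or $(v_{ilr}/\kappa_r,\phi_r)$. For $|\alpha|\le K$, write $f_{il}t_{il}^\alpha=F(\bar A_{il})$ and expand $F$ about $\bar\mu$ to order $K$. By local smoothness and the global bound, the expected remainder is $O_*(L^{-3(K+1)/8})$, hence $O(n^{-1})$.

Each central moment of $\bar A_{il}$ of order $1,\dots,K$ is a polynomial in $1/l$ of degree less than $K$ without constant term. The finite difference identities

$$\sum_lw_l=1,\qquad\sum_lw_ll^{-j}=0\quad(1\le j<K)$$

therefore give

$$E\sum_lw_lF(\bar A_{il})=F(\bar\mu)+O(n^{-1})=O\{(\delta/L)^{|\alpha|}+n^{-1}\}.$$

Put $c_\alpha=\langle f_{il}t_{il}^\alpha\rangle/\alpha!$. Given the labels, clusters are independent and have size $O(L)$. With (20), this yields

$$c_\alpha=O_*\{(\delta/L)^{|\alpha|}+n^{-1}+n^{-1/2}L^{1/2-3|\alpha|/8}\}.$$

By (10), $c_\alpha=o_p(\delta^{|\alpha|})$ for $1\le|\alpha|\le k$, and $c_\alpha=O_*(\rho_n)$ for $k<|\alpha|\le K$. By (20) and the retention bound, $c_0=1+O_*(L^{-1/4})$.

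*Expansion.* Let $\Pi(t)=Eh\{(1+t)Z\}$, and consider the variables

$$1\{i\text{ retained}\}\sum_lw_lf_{il}[h\{(1+t_{il})Z_i\}-\Pi(t_{il})]-f(U_i)\{h(Z_i)-Ph\}.$$

Group the indices by the position of their block in its cluster, with one extra group for unclustered observations. Within a group, these variables are independent and centered, given all the $U_j$ and the $Z_j$ of the other groups. Their average second moment is $O_*(L^{-1/4})$, by (20) and the retention bound. Their sum is therefore $O_*(n\rho_n)$. Expanding $\Pi$ to order $K$ gives

$$\langle f_{il}h\{(1+t_{il})Z_i\}\rangle=\sum_{|\alpha|\le k}c_\alpha PD^\alpha h+\mathbb P_n\{f(h-Ph)\}+O_*(\rho_n). \tag{21}$$

*Rescaling.* Taking $f=1$ and $h=|z_r|$ in (21) shows that $\hat\kappa/\kappa=1+o_p(\delta)$. We have $\hat Z_{il}=(\hat\kappa/\kappa)(1+t_{il})Z_i$. Expand $h$ in $\hat\kappa/\kappa-1$ to order $k$, and apply (21) to each $D^\alpha h$. Up to $O_*(\rho_n)$,

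$$Qh=P\Lambda h+\mathbb P_n(h-Ph),\qquad Q_rh=P\Lambda_rh+\mathbb P_n\{\phi_r(h-Ph)\},$$

where $\Lambda$ and $\Lambda_r$ are near the identity and $\Lambda$ has constant term one.

By construction, $Q|z_r|=\mathbb P_n(\phi_r|z_r|)$. So the coefficient of $D_r$ in $\Lambda$ is $\xi_r+O_*(\rho_n)$, which proves (a). Part (b) follows with $\lambda_r=\Lambda^{-1}\Lambda_r$. □

### A.3. Auxiliary results on identification

**LEMMA A.2.** *For any random vector $Z$, the functionals $PD^\alpha$ with $\Pr(Z^\alpha\ne0)>0$ are linearly independent on $C_c^\infty$.*

**PROOF.** Take a vanishing combination and an index $\alpha$ in it. Choose a maximal set $T$ of coordinates that contains the support of $\alpha$ and satisfies $\Pr(Z_r\ne0\text{ for all }r\in T)>0$. On this event the other coordinates vanish almost surely, so only indices supported in $T$ contribute.

Restrict to an open orthant of $\mathbb R^T$ with positive mass, and use the coordinates $\log|z_r|$. The combination becomes a constant coefficient operator whose adjoint annihilates a nonzero finite positive measure. The Fourier transform of that measure is nonzero near the origin. Hence the operator is zero, and so is the coefficient of $D^\alpha$. □

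**LEMMA A.3.** *Assume (C1), (C2) and (C4). Let $\pi$ be a linear combination of active operators, and let $\Delta\in\mathbb R^p$. If $P\pi h=\Delta^TP(x\,\partial_yh)$ for all $h\in\mathcal H$, then $\pi=0$ and $\Delta=0$.*

**PROOF.** Put $B=\Delta^TX$ and $\bar b=b-Eb(\varepsilon)$. The hypothesis reads

$$E\pi(a\bar b)=E(aB)\,Eb'(\varepsilon)\qquad\text{whenever }Ea(X)=0. \tag{22}$$

Some $b$ has $Eb'(\varepsilon)\ne0$. So $\pi=0$ forces $B$ to be constant, and hence $\Delta=0$. It remains to show that $\pi=0$ when $k\ge2$. Then $X$ is bounded, and (22) extends to all $a\in C^k$. We shall use that a linear functional vanishing on centered $a$ is a multiple of $Ea$.

*Part 1: differential equations for the error law.* Let $H(t)$ be the characteristic function of $\varepsilon$. Put $\tau=\sqrt{-1}\,t$ and $\theta=t\,d/dt$. We claim that there are $\nu\ge0$ and $c\in\mathbb C$, with $c\ne0$ if $\nu>0$, having the following property. Give $\tau^l\theta^i$ the weight $l+\nu i$. If $\sum c_{li}\tau^l\theta^iH=0$ in the sense of distributions, and no term has weight above $M$, then

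$$\sum_{l+\nu i=M}c_{li}c^i=0. \tag{23}$$

This is a Newton polygon argument; compare [16], Chapter 3. The ring of differential operators $\mathbb C(\tau)[\theta]$ acts on germs of distributions on intervals $(0,t_0)$. The germ of $H$ is nonzero, so its annihilator is a proper left ideal. If this ideal is zero, take $\nu=c=1$. Otherwise, by the division algorithm, it is generated by some

$$\mathcal L=\theta^h+\sum_{i<h}f_i(\tau)\theta^i,\qquad h\ge1.$$

Let $\nu$ be the least nonnegative number with $\deg f_i\le\nu(h-i)$ for all $i$. Expand the coefficients at $\tau=\infty$. The top weight part of $\mathcal L$, evaluated at $\tau=1$, is a polynomial of degree $h$ in $\theta$. Let $c$ be a root. If $\nu>0$, the polynomial has at least two terms, and we choose $c\ne0$.

The top part of any product $\mathcal L'\mathcal L$ is the product of the top parts. For $\nu>0$, this holds because commutators lower the weight. For $\nu=0$, it holds because the top part of $\mathcal L$ does not involve $\tau$. This proves (23).

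*Part 2: all slopes nonzero.* We prove the following statement. If all slopes are nonzero, $\pi$ is any real polynomial of degree at most $k$ in $D_0,\dots,D_p$, and (22) holds with some bounded random variable $B$, then $\deg\pi\le1$.

In the coordinates $(x,\varepsilon)$, put $\vartheta=\sum_{r\ge1}x_r\partial_r$. Then

$$D_r=x_r\partial_r-\gamma_rx_r\partial_\varepsilon\quad(r\ge1),\qquad \Theta:=\sum_{r=0}^pD_r=\vartheta+\varepsilon\partial_\varepsilon .$$

Constants and $\Theta$ contribute nothing to (22), and $D_1,\dots,D_p$ only change $B$. We may therefore remove the terms of degree at most one, and suppose for a contradiction that $\pi\ne0$.

Write $\pi=\sum_j\Theta^jA_j(D_1,\dots,D_p)$, where the sum runs over nonzero $A_j$. Their degrees $d_j$ satisfy $d_j+j\ge2$. We have

$$A_j(ab)=\sum_{l\le d_j}(A_{jl}a)\,b^{(l)}$$

for certain differential operators $A_{jl}$ in $x$. The top one, $A_{jd_j}$, is multiplication by a nonzero homogeneous polynomial $R_j(x)$ of degree $d_j$. Indeed, $R_j$ is the leading form of $A_j$ evaluated at $(-\gamma_1x_1,\dots,-\gamma_px_p)$.

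Taking Fourier transforms in (22) gives, for every centered $a$,

$$\sum_{(l,i)\ne(0,0)}c_{li}(a)\tau^l\theta^iH=0, \tag{24}$$

where

$$c_{li}(a)=\sum_{j\ge i}\binom jiE(\vartheta^{j-i}A_{jl}a)-1\{(l,i)=(1,0)\}E(aB).$$

There are three cases.

(i) *All $d_j$ are zero.* Then $\pi$ is a polynomial in $\Theta$ of some degree $j\ge2$. Take $a=x_1^{\lambda}/EX_1^{\lambda}-1$ with $\lambda$ even. Then $c_{0i}(a)=\{\pi^{(i)}(\lambda)-\pi^{(i)}(0)\}/i!$, while $E(aB)$ stays bounded. Divide (24) by $\lambda^{j-1}$ and let $\lambda\to\infty$. This gives $\theta H=0$, so $\varepsilon=0$, contrary to (C2).

(ii) *Some $d_j$ is positive and $\nu>0$.* If $d_j\ge1$, the term of highest weight that $A_j$ contributes to (24) is $E(R_ja)\tau^{d_j}\theta^j$. Its weight exceeds one, since $d_j+j\ge2$. If $d_j=0$, the highest term is $jA_jE(\vartheta a)\theta^{j-1}$, because $Ea=0$.

Let $M>1$ be the largest weight among these terms. By (23), for all $a$,

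$$c'E(\vartheta a)+E(Ra)=C\,Ea,$$

with constants $c'$ and $C$. Here $R=\sum c^jR_j$, summed over the terms of the first kind that have weight $M$. These $R_j$ have distinct positive degrees. At most one term of the second kind has weight $M$, and $c'\ne0$ exactly when there is one.

If $c'\ne0$, take $a=x_1^\lambda$ with $\lambda$ even. Then $\lambda|c'|\le|C|+\sup|R(X)|$ for all such $\lambda$, which is impossible because $X$ is bounded. If $c'=0$, then $R$ is a nonconstant polynomial with $R(X)=C$ almost surely, contrary to (C4).

(iii) *Some $d_j$ is positive and $\nu=0$.* Let $M=\max d_j$. By (23), for all $a$,

$$\sum_{j:d_j=M}E\{(\vartheta+c)^j(R_ja)\}-1\{M=1\}E(aB)=C\,Ea. \tag{25}$$

Let $j^*$ be the largest index in the sum. If $j^*=0$, then $M\ge2$ and $R_0(X)$ is constant, contrary to (C4).

If $j^*\ge1$, take $a(x)=a^\circ(x/\|x\|)\|x\|^\lambda$ with $\lambda$ large. Choose $a^\circ\ge0$ smooth and supported on a part of the sphere where $R_{j^*}$ has one sign and is bounded away from zero. By (C4), we can arrange that $Ea>0$. The ratio $E(\|X\|^Ma)/Ea$ is nondecreasing in $\lambda$, so $|E(R_{j^*}a)|/Ea$ is bounded away from zero. All ratios $|E(R_ja)|/Ea$ and $|E(aB)|/Ea$ are bounded above. Since $\vartheta(R_ja)=(M+\lambda)R_ja$, letting $\lambda\to\infty$ contradicts (25).

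*Part 3: general $\beta\ne0$.* Let $\mathcal A=\{r\ge1:\gamma_r\ne0\}$. Let $x^\mu$ be a monomial with even exponents in the predictors outside $\mathcal A$. On functions $x^\mu a(x_{\mathcal A})b(\varepsilon)$, the operator $D_r$ of such a predictor is multiplication by $\mu_r$.

After the law of $X$ is tilted by $x^\mu$, the vector $X_{\mathcal A}$ still satisfies (C4). So Part 2 applies for every $\mu$. Writing $D'$ for the operators of the predictors outside $\mathcal A$, we conclude that

$$\pi=F(D')+\sum_{r\in\mathcal A\cup\{0\}}D_rF_r(D')$$

for polynomials $F$ and $F_r$. Substitution in (22) gives a constant $C(b)$, not depending on $\mu$ or $a$, such that

$$E\Big[X^\mu a(X_{\mathcal A})\Big\{F_0(\mu)E(\varepsilon b')+\Big(\sum_{r\in\mathcal A}\{F_0(\mu)-F_r(\mu)\}\gamma_rX_r-B\Big)Eb'-C(b)\Big\}\Big]=0 .$$

There is a $b$ with $Eb'=0\ne E(\varepsilon b')$. Otherwise, for some $u$, we would have $E\{(\varepsilon-u)b'\}=0$ for all $b$, and $b=\exp\{-(\varepsilon-u)^2\}$ would give $\varepsilon=u$. Such a $b$ shows that $F_0$ is constant.

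Now take $b$ with $Eb'\ne0$. On the event that all predictors are nonzero, $\sum_r\{F_0-F_r(\mu)\}\gamma_rX_r$ is then almost surely bounded, uniformly in $\mu$. By (C4), the support of $X_{\mathcal A}$ on this event spans $\mathbb R^{\mathcal A}$. So each $F_r(\mu)$ is bounded in $\mu$, and hence constant. Thus $\pi$ is $F(D')$ plus a linear term. It contains no active operator, so $\pi=0$.

*Part 4: $\beta=0$.* Now $\pi=\sum_{\alpha\ne0}D^\alpha\pi_\alpha(D_0)$, where $\alpha$ involves only predictors and $\pi_\alpha(0)=0$. Take $a=x^\mu/EX^\mu-1$ with even exponents in (22). Writing $(\mu)_\alpha$ for the falling factorial, we find that the polynomial

$$\sum_{\alpha\ne0}(\mu)_\alpha\,E\{\pi_\alpha(D_0)b(Y)\}$$

is bounded in $\mu$. All its coefficients therefore vanish, for every $b$. Lemma A.2, applied to $Y$, gives $\pi_\alpha=0$ for every $\alpha$. □
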